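\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\h}{\hbar}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\bbQ}{{\mathbb Q}}
\newcommand{\calH}{{\mathcal H}}
\newcommand{\calF}{{\mathcal F}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Spectral determinacy for the perturbed oscillator]{Spectral determinacy for perturbations of the harmonic oscillator: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the operators $S_0+\h^2V$, where $S_0$ is the isotropic semiclassical harmonic oscillator. Guillemin, Uribe and Wang proved that in two dimensions the spectrum determines, up to a rotation, any analytic potential $V$ that is even in each variable and whose Hessian at the origin has distinct eigenvalues. We give a short proof that uses only Hermite functions and basic spectral theory. The same argument applies to semiclassical potentials and, for generic Hessians, in every dimension.
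\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let
\[
S_0=\frac12\Bigl(-\h^2\Delta+|x|^2-n\h\Bigr)
\]
be the harmonic oscillator on $L^2(\bbR^n)$, normalized to have lowest eigenvalue zero. For $j=0,1,2,\dots$ the number $\h j$ is an eigenvalue of multiplicity
\[
m_j=\binom{n+j-1}{n-1}.
\]
We are interested in the operators
\begin{equation}\label{S}
S_V=S_0+\h^2V,
\end{equation}
where $V$ is a smooth real function of polynomial growth. The perturbation splits $\h j$ into a cluster of $m_j$ eigenvalues, and the inverse problem is to recover $V$ from these clusters. Here $V$ must not be so negative at infinity that it creates additional spectrum. The bound $V\ge -C(1+|x|^2)$ is enough (\S\ref{sec:clusters}), and without some restriction there are neither clusters nor an inverse theorem (\S\ref{sec:hyp}).

Guillemin, Uribe and Wang \cite{GUW} attacked this problem with band invariants, in the tradition of \cite{We} and \cite{CV}. Their main result is that for $n=2$ an analytic potential, even in each variable and with distinct Hessian eigenvalues at the origin, is spectrally determined up to a rotation. Their proof uses the semiclassical pseudodifferential and Fourier integral operator calculus to derive a trace asymptotic. It then analyzes the averaging transform, inverts a Laplace transform, and runs an induction on the Taylor series.

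We will prove this theorem by comparing two isospectral potentials $V$ and $W$ directly. After rescaling, we pair an approximate eigenfunction of $S_V$ with an exact eigenfunction of $S_W$ having the same eigenvalue, up to a small error. Both tend to the same Hermite function $h_\alpha$, so the lowest order Taylor term $P$ of $W-V$ satisfies
\[
\int P\,h_\alpha^2\,dy=0\qquad\text{for all }\alpha.
\]
The Hermite polynomials have squares that span all polynomials even in each variable, and so $P=0$. No spectral invariant has to be computed. The argument also gives the version for semiclassical potentials in \cite{GUW}, and an extension to $n>2$. (Precise statements are in \S\ref{sec:inverse}.)

The ingredients are classical. Rescaling and quasimodes at the bottom of a well are as in \cite{Si} and \cite{HS}. Testing a difference of potentials against products of eigenfunctions goes back to Borg \cite{Bo}; see \cite{CKK} for the oscillator on the line. Isolating one Taylor term at a time by scaling is also the last step in \cite{GUW}. For the operator $-\h^2\Delta+V$, the Taylor series at a non-resonant well is recovered from normal forms or wave invariants in \cite{GU}, \cite{GPU} and \cite{He}, and recently, with less symmetry, in \cite{Wa} and \cite{Wei}. For the resonant operator (\ref{S}), a spectrally determined quantum normal form is constructed in \cite{GUW2}. None of these results is used below.

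\section{The low-lying clusters}

By a \emph{potential} we mean a real function $V\in C^\infty(\bbR^n)$ that is even in each variable and satisfies $|V(x)|\le C\langle x\rangle^M$ for some $C,M\ge0$. We let $S_V$ be any self-adjoint extension of (\ref{S}) from the Schwartz space. For functions, $O(\h^k)$ refers to the $L^2$ norm.

\subsection{Rescaling}\label{sec:rescale}

The substitution $x=\sqrt\h\,y$ makes $\h^{-1}S_V$ unitarily equivalent to
\[
H_V=N+\h V(\sqrt\h\,y),\qquad N=\frac12\bigl(-\Delta+|y|^2-n\bigr).
\]
The Hermite functions
\[
h_\alpha(y)=p_{\alpha_1}(y_1)\cdots p_{\alpha_n}(y_n)\,e^{-|y|^2/2},\qquad \alpha\in\bbZ_{\ge0}^n,
\]
form an orthonormal basis with $Nh_\alpha=|\alpha|h_\alpha$. Here $p_k$ is a real polynomial of degree $k$ and parity $(-1)^k$. Let $\calH$ be the space of finite linear combinations of the $h_\alpha$; it is stable under multiplication by polynomials. Let $\calH_j=\ker(N-j)$, and let $\Pi_j$ be the orthogonal projection onto $\calH_j$.

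Write $q_m$ for the Taylor term of $V$ of degree $2m$ at the origin. By Taylor's theorem for $|x|\le 1$ and the growth bound for $|x|\ge1$,
\[
\Bigl|V(x)-\sum_{m<K}q_m(x)\Bigr|\le C_K|x|^{2K}\langle x\rangle^M .
\]
Hence, for every $f\in\calH$ and every $K$,
\begin{equation}\label{expand}
H_Vf=Nf+\sum_{m<K}\h^{m+1}q_mf+O(\h^{K+1}).
\end{equation}
Each $q_m$ is a polynomial in $y_1^2,\dots,y_n^2$, the term $q_0$ is constant, and
\begin{equation}\label{q1}
q_1=c+a_1y_1^2+\dots+a_ny_n^2 .
\end{equation}
For now $c=0$; we keep it for use in \S\ref{sec:semi}. The three-term recurrence for the $p_k$ shows that $y_i^2h_\alpha-(\alpha_i+\frac12)h_\alpha$ is a combination of $h_{\alpha\pm2e_i}$. Therefore
\begin{equation}\label{mu}
\Pi_j(q_1h_\alpha)=\mu_\alpha h_\alpha\quad\text{for }|\alpha|=j,
\qquad\text{where}\quad \mu_\alpha=c+\sum_i a_i\bigl(\alpha_i+\tfrac12\bigr).
\end{equation}

\subsection{Cluster eigenspaces}\label{sec:clusters}

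Let $\calF_j$ be the spectral subspace of $H_V$ for the interval $(j-\frac12,j+\frac12)$. We say that $V$ \emph{has clusters} if, for each fixed $j$,
\[
\dim\calF_j\le m_j\quad\text{for all small }\h.
\]
This is part of the framework of \cite{GUW}, where the invariants are defined by summing over the $m_j$ eigenvalues of each cluster.

\begin{lemma}\label{lem:cluster}
{\rm (a)} If $V$ has clusters, every unit vector of $\calF_j$ lies within $O(\h)$ of $\calH_j$.

{\rm (b)} If $V(x)\ge-C(1+|x|^2)$, then $V$ has clusters.
\end{lemma}

\begin{proof}
Let $Q_j$ be the orthogonal projection onto $\calF_j$. For $f\in\calH_j$, the spectral theorem and (\ref{expand}) give
\[
\|f-Q_jf\|\le 2\|(H_V-j)f\|\le C_j\h\|f\|.
\]
So for small $\h$ the map $Q_j:\calH_j\to\calF_j$ is injective, and $\dim\calF_j\ge m_j$. If $V$ has clusters the map is also onto, and the same inequality proves (a).

In case (b), for small $\h$ the operator $H_V$ is $-\frac12\Delta$ plus a smooth function that is bounded below, so it is essentially self-adjoint on $C_0^\infty$ \cite[Theorem X.28]{RS}. Since $|y|^2\le 2N+n$, we have $H_V\ge(1-\epsilon)N-\epsilon$ with $\epsilon=O(\h)$. By the min-max principle, $\sum_{i\le j}\dim\calF_i\le\sum_{i\le j}m_i$ for small $\h$. As $\dim\calF_i\ge m_i$ for each $i\le j$, equality holds term by term.
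\end{proof}

\section{Quasimodes}

We call $V$ \emph{generic} if $a_1-a_n,\dots,a_{n-1}-a_n$ are linearly independent over $\bbQ$. For $n=2$ this says only that $a_1\ne a_2$, that is, that the Hessian at the origin has distinct eigenvalues. If $|\beta|=|\alpha|$ then $\mu_\beta-\mu_\alpha=\sum_{i<n}(a_i-a_n)(\beta_i-\alpha_i)$, so for generic $V$
\begin{equation}\label{simple}
\mu_\beta\ne\mu_\alpha\quad\text{whenever }|\beta|=|\alpha|\text{ and }\beta\ne\alpha .
\end{equation}
This is what is needed to run the Rayleigh--Schr\"odinger recursion.

\begin{proposition}\label{prop:quasi}
Let $V$ be generic, and fix $\alpha$ and $K$. Put $j=|\alpha|$. There are polynomials in $\h$,
\[
u=h_\alpha+O(\h),\qquad \lambda=j+\h q_0+\h^2\mu_\alpha+O(\h^3),
\]
with coefficients in $\calH$ and $\bbR$ respectively, such that $(H_V-\lambda)u=O(\h^K)$.
\end{proposition}

\begin{proof}
Substitute the formal series $u=\sum_{k\ge0}\h^ku_k$ and $\lambda=j+\h q_0+\sum_{k\ge0}\h^{k+2}\nu_k$ into (\ref{expand}). The coefficient of $\h^k$ in $(H_V-\lambda)u$ is $(N-j)u_k+r_{k-2}$, where
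\[
r_k=\sum_{l=0}^k(q_{l+1}-\nu_l)u_{k-l},\qquad r_{-1}=r_{-2}=0.
\]
We choose real $u_k\in\calH$ and $\nu_k\in\bbR$ successively so that
\[
(N-j)u_k=-r_{k-2}\qquad\text{and}\qquad \Pi_jr_k=0 .
\]
For $k=0$ take $u_0=h_\alpha$ and $\nu_0=\mu_\alpha$, and use (\ref{mu}). For $k\ge1$ the first equation has a solution in $\calH$, because $\Pi_jr_{k-2}=0$. We remain free to add $\sum_{|\beta|=j}c_\beta h_\beta$ to $u_k$ and to choose $\nu_k$. By (\ref{mu}), these parameters contribute
\[
\sum_{|\beta|=j}(\mu_\beta-\mu_\alpha)c_\beta h_\beta-\nu_kh_\alpha
\]
to $\Pi_jr_k$. By (\ref{simple}) this is an arbitrary real element of $\calH_j$, so we can make $\Pi_jr_k=0$. Now truncate both series at $k=K$ and apply (\ref{expand}).
\end{proof}

\section{Inverse spectral results}\label{sec:inverse}

\subsection{Spectral determinacy}

The case $n=2$ of the following statement is the main theorem of \cite{GUW} (Theorem 6.4 in the arXiv version).

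\begin{theorem}\label{main}
Let $V$ and $W$ be potentials on $\bbR^n$, even in each variable, that have clusters. Assume that $V$ is generic, which for $n=2$ means that its Hessian at the origin has distinct eigenvalues. Suppose that
\[
\Spec S_V=\Spec S_W\quad\text{for all small }\h .
\]
Then, after a permutation of the variables, $V$ and $W$ have the same Taylor series at the origin. If they are real analytic, then $W=V\circ R$ for a rotation $R$.
\end{theorem}

\begin{proof}
Denote by $\tilde q_m$, $\tilde a_i$, $\tilde\mu_\beta$ the quantities of \S\ref{sec:rescale} for $W$. Fix $\alpha$ and $K\ge3$, put $j=|\alpha|$, and take $u$ and $\lambda$ from Proposition \ref{prop:quasi}. Since $\|u\|\to1$, the spectral theorem gives a point
\[
\tilde\lambda=\lambda+O(\h^K)
\]
in $\Spec H_V=\Spec H_W$. As $W$ has clusters, $\tilde\lambda$ is an eigenvalue of $H_W$. Let $v$ be a corresponding unit eigenfunction. Then
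\begin{equation}\label{green}
\ip{(H_W-\tilde\lambda)f}{v}=0\qquad\text{for all }f\in\calH .
\end{equation}
By Lemma \ref{lem:cluster}(a), along some sequence $\h\to0$ the functions $v$ converge in $L^2$ to a unit vector $\phi$ of the finite dimensional space $\calH_j$. We apply (\ref{green}) twice along this sequence.

\medskip\noindent
{\em The constant and quadratic terms.}
Take $f=h_\beta$ with $|\beta|=j$. By (\ref{expand}),
\[
(\tilde q_0-q_0)\ip{h_\beta}{v}+\h\,\ip{(\tilde q_1-\mu_\alpha)h_\beta}{v}=O(\h^2).
\]
Some $\ip{h_\beta}{\phi}$ is nonzero, so $\tilde q_0=q_0$. Dividing by $\h$, passing to the limit and using (\ref{mu}), we then get
\begin{equation}\label{match}
(\tilde\mu_\beta-\mu_\alpha)\ip{h_\beta}{\phi}=0\qquad\text{for all }|\beta|=j .
\end{equation}
Thus each $\mu_\alpha$ equals some $\tilde\mu_\beta$ with $|\beta|=|\alpha|$. For $j=0$ this says that $\mu_0=\tilde\mu_0$. For $j=1$ it then says that each $a_i=\mu_{e_i}-\mu_0$ is one of the $\tilde a_k$. The $a_i$ are distinct, so the $\tilde a_k$ are a permutation of them.

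Permute the variables of $W$ so that $\tilde a_i=a_i$ for all $i$; this does not affect the hypotheses. Now $\tilde q_1=q_1$ and $\tilde\mu_\beta=\mu_\beta$ for all $\beta$. By (\ref{match}) and (\ref{simple}), for every $\alpha$ and $K\ge3$ the limit $\phi$ is a nonzero multiple of $h_\alpha$.

\medskip\noindent
{\em The higher terms.}
Suppose that the Taylor series differ, and let $m\ge2$ be the least index with $P:=\tilde q_m-q_m\ne0$. Take $K=m+2$ and $f=u$ in (\ref{green}). This gives
\[
\ip{(H_W-H_V)u}{v}=(\tilde\lambda-\lambda)\ip{u}{v}-\ip{(H_V-\lambda)u}{v}=O(\h^{m+2}).
\]
On the other hand, $(H_W-H_V)u=\h^{m+1}Ph_\alpha+O(\h^{m+2})$ by (\ref{expand}). Hence $\ip{Ph_\alpha}{\phi}=0$, that is,
\begin{equation}\label{orth}
\int P\,h_\alpha^2\,dy=0\qquad\text{for every }\alpha .
\end{equation}
Now $p_k(t)^2$ is a polynomial of degree exactly $k$ in $t^2$. The products $\prod_ip_{\alpha_i}(y_i)^2$ therefore span all polynomials in $y_1^2,\dots,y_n^2$, and so $Pe^{-|y|^2}$ is a finite linear combination of the $h_\alpha^2$. By (\ref{orth}), $\int P^2e^{-|y|^2}dy=0$, a contradiction.

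\medskip
If $V$ and $W$ are analytic, they consequently agree after a permutation of the variables. Composing an odd permutation with $x_1\mapsto-x_1$, which preserves both potentials, turns it into a rotation.
\end{proof}

\begin{remark}
An orthogonal change of variables preserves the spectrum, so $V$ and $W$ may be even with respect to different orthonormal coordinate systems.
\end{remark}

\begin{remark}
We used the spectrum only near each fixed level $\h j$, modulo $O(\h^\infty)$ and without multiplicities. In particular, the spectrum in any fixed neighborhood of $0$ suffices. The proof in \cite{GUW} uses different data: the leading order distribution of the eigenvalues in clusters with $j$ of order $1/\h$.
\end{remark}

\subsection{Semiclassical potentials}\label{sec:semi}

Let $V(x,\h)\sim\sum_k\h^kV_k(x)$ be real and smooth in $x$. Here each $V_k$ is a potential, and the expansion means that for every $K$
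\[
\Bigl|V(x,\h)-\sum_{k<K}\h^kV_k(x)\Bigr|\le C_K\h^K\langle x\rangle^{M_K}.
\]
For $n=2$, the next result contains Theorem 6.5 of \cite{GUW}.

\begin{theorem}\label{semi}
Let $V\sim\sum\h^kV_k$ and $W\sim\sum\h^kW_k$ have clusters, let $V_0$ be generic, and suppose that $\Spec S_V=\Spec S_W$ for all small $\h$. Then there is a rotation $R$ such that $W_k$ and $V_k\circ R$ have the same Taylor series at the origin for every $k$. If all the $V_k$ and $W_k$ are real analytic, then $W_k=V_k\circ R$ for every $k$.
\end{theorem}

\begin{proof}
Let $V_{k,l}$ be the Taylor term of $V_k$ of degree $2l$, and set
\[
q_m=\sum_{k+l=m}V_{k,l}.
\]
Then (\ref{expand}) holds, $q_0$ is constant, and (\ref{q1}) holds with $c=V_1(0)$ and $\sum a_iy_i^2=V_{0,1}$. Each $q_m$ is a polynomial in $y_1^2,\dots,y_n^2$, and we never used that it is homogeneous. So the preceding proof gives $\tilde q_m=q_m$ for all $m$, after one permutation of the variables. The $V_{k,l}$ are the homogeneous components of the $q_m$, and the theorem follows.
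\end{proof}

Lemma \ref{lem:cluster}(b) and its proof also apply when $V(x,\h)\ge-C(1+|x|^2)$ uniformly in $\h$.

\subsection{The role of the hypotheses}\label{sec:hyp}

Evenness in each variable is assumed in the abstract and the introduction of \cite{GUW}, and is used in the proof there, although it is not repeated in the displayed statement of Theorem 6.4. It cannot simply be weakened to $V(-x)=V(x)$. Indeed, the two functions
\[
x_1^2+2x_2^2\pm x_1^3x_2+|x|^4
\]
are mirror images, hence isospectral. They are not related by a rotation, since the only rotations preserving their quadratic part are $\pm I$. We do not address whether centrally symmetric functions are determined up to $O(2)$.

The existence of clusters is asserted in \cite{GUW} for all tempered potentials, but it has to be read as a standing assumption. For $0<a<b$ the function
\begin{equation}\label{bad}
V=ax_1^2+bx_2^2-x_1^2\log(1+x_1^2)
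\end{equation}
is analytic, tempered, even in each variable and generic. Yet $\Spec S_V=\bbR$ for every $\h$, whatever $a$ and $b$ are, as we check in the appendix. So the assumption cannot be dropped, and Theorem \ref{main} covers every potential for which the cluster framework of \cite{GUW} is valid.

\appendix
\section{A tempered potential without clusters}

This standard WKB computation is not needed for the theorems above. Let $V$ be as in (\ref{bad}), and fix $\h>0$ and $E\in\bbR$. Let $g(x_2)$ be the Gaussian ground state in the second variable. For $w\in C_0^\infty(x_0,\infty)$ with $x_0$ large,
\[
(S_V-E)(w\otimes g)=-\frac{\h^2}{2}\,(w''+p^2w)\otimes g,
\]
where $p>0$ and $p(x)^2=2x^2\log(1+x^2)+c_1x^2+c_2$ for some constants $c_1,c_2$. As $x\to\infty$ we have $p\sim2x\sqrt{\log x}$, $p'/p=O(x^{-1})$ and $p''/p=O(x^{-2})$. Set
\[
t(x)=\int_{x_0}^x\frac{ds}{p(s)},\qquad w_0(x)=p(x)^{-1/2}\exp\Bigl(i\int_{x_0}^xp(s)\,ds\Bigr).
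\]
Then $t(x)\to\infty$, $|w_0|^2dx=dt$, $|w_0'|\le Cp|w_0|$, and
\[
|w_0''+p^2w_0|=|(p^{-1/2})''|\le Cx^{-2}|w_0|.
\]
Choose a nonzero $\chi\in C_0^\infty(1,2)$ and let $w_T=\chi(t/T)\,w_0$ for $T\ge1$. Then $\|w_T\|^2=T\|\chi\|^2$. The function $w_T''+p^2w_T$ is supported where $T\le t\le2T$, and there it is bounded by $C(x^{-2}+T^{-1})|w_0|$. This region recedes to infinity as $T\to\infty$, so $\|w_T''+p^2w_T\|=o(\|w_T\|)$. Hence $E\in\Spec S_V$.

\end{document}
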